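# A short proof of the asymptotics of macroscopically separated gaps in Aztec rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu found the asymptotic number of dimer coverings of an Aztec rectangle with monomers and separations at macroscopic distances along its symmetry axis. We give a short proof of this theorem. The square of the known product formula for the number of coverings splits into two factors. One is explicit and already contains the Coulomb interaction and the effect of the boundary. The other tends to a constant, by two applications of the alternating series estimate. The argument treats both kinds of defects and all parities at once. It also gives an error term, removes the arithmetic conditions on the positions of the defects, and extends to defect clusters.

## 1. Introduction

The *Aztec rectangle* $AR_{a,b}$ has as vertices the integer points of $[0,2b]\times[0,2a]$ with odd coordinate sum. Two vertices are adjacent when they differ by $(\pm1,\pm1)$. The *Aztec diamond* is $AD_a=AR_{a,a}$. We write $\mathrm M(G)$ for the number of perfect matchings of a graph $G$, and $[r]=\{1,\dots,r\}$.

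Fix integers $k,l\ge0$ and put $N=2n+k-l$. The horizontal symmetry axis $\ell$ of $AR_{2n,N}$ carries $N$ vertices, which we call *sites* and number $1,\dots,N$ from the left. A *monomer* is a deleted site. A *separation* is a site replaced by two vertices, one keeping its upper edges and the other its lower edges. Both are called *defects*. For disjoint $H,S\subseteq[N]$ with $|H|=k$ and $|S|=l$, let $AR_{2n,N}(H,S)$ be the graph with monomers at $H$ and separations at $S$. Its *correlation* is

$$
\omega_{2n}(H,S):=\frac{\mathrm M(AR_{2n,N}(H,S))}{\mathrm M(AD_{2n})}.
$$

Correlations of gaps in dimer systems go back to Fisher and Stephenson [4]. In [2], Ciucu gave a product formula for $\mathrm M(AR_{2n,N}(H,S))$ and deduced Coulomb's law for defects near the center. The title result of his sequel [3], stated there as Theorems 8.11 and 8.14, gives the asymptotics of $\omega_{2n}$ when the defects are at distances of order $n$ from each other and from the boundary.

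The proof in [3] starts from the product formula and has five stages:

1. an inductive formula for monomers with even spacings;
2. the asymptotics of two families of products of Gamma functions;
3. elementary moves, to reach the other parities;
4. the conversion of monomers into separations, one at a time;
5. simultaneous Diophantine approximation, for irrational positions.

Our proof starts from the same product formula and needs none of these stages. Its other inputs are the formulas of Stirling and Wallis and the limit defining the Glaisher–Kinkelin constant. No result of [3] is used.

Section 2 states the theorem and a uniform version of it. Section 3 splits the product formula into an explicit part and an alternating product. Section 4 estimates the alternating product, and Section 5 completes the proofs. Section 6, which is not needed for the main theorem, treats clusters.

## 2. The correlation of widely separated defects

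Put $m=k+l$ and list the defects as $d_1<\dots<d_m$. The *charge* $q_i$ is $+1$ if $d_i$ is a monomer and $-1$ if it is a separation. Let

$$
L_i=d_i-1,\qquad R_i=N-d_i
$$

be the numbers of sites to the left and to the right of $d_i$. The Glaisher–Kinkelin constant $A$ is defined by (see [6, §5.17])

$$
K(r):=1^1\,2^2\cdots r^r\sim A\,r^{\frac{r^2}{2}+\frac r2+\frac1{12}}\,e^{-\frac{r^2}{4}},\qquad r\to\infty. \tag{2.1}
$$

Set

$$
\kappa:=\frac{e^{1/4}}{2^{5/12}A^3}.
$$

**Theorem 2.1.** *Fix the charges $q_1,\dots,q_m$ and real numbers $0<\alpha_1<\dots<\alpha_m<2$. Let $n\to\infty$ through any infinite set of integers, with $d_i=\alpha_in+o(\sqrt n)$ for all $i$. Then*

$$
\omega_{2n}(H,S)\sim\left(\frac{\kappa}{n^{1/4}}\right)^{k+l}
\prod_{i=1}^m\left[\left(\frac{\alpha_i}{2}\right)^{L_i+\frac12}\left(1-\frac{\alpha_i}{2}\right)^{R_i+\frac12}\right]^{-\frac{q_i}{2}}
\prod_{i<j}\left(\frac{\alpha_j}{2}-\frac{\alpha_i}{2}\right)^{\frac{q_iq_j}{2}}. \tag{2.2}
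$$

**Remark 1.** Sorting the factors of (2.2) by charge gives formulas (8.41) and (8.47) of [3]. Theorem 8.11 of [3] is the case where the $\alpha_i$ are rational and the $d_i-\alpha_in$ are fixed integers. Theorem 8.14 of [3] is the case $|d_i-\alpha_in|<n^{-1/(k+l)}$. Theorem 2.1 contains both. It also allows $d_i=\lfloor\alpha_in\rfloor$ for all large $n$.

We deduce Theorem 2.1 from a uniform statement. The defects cut the remaining sites into $m+1$ runs, including one at each end of $\ell$. Let $g$ be the number of sites in the shortest run, and put

$$
x_i=\frac{L_i}{N-1},\qquad B_i=x_i^{L_i+\frac12}(1-x_i)^{R_i+\frac12}.
$$

**Theorem 2.2.** *As $g\to\infty$,*

$$
\omega_{2n}(H,S)=\left(1+O\!\left(\frac1g\right)\right)\left(\frac{\kappa}{n^{1/4}}\right)^{k+l}\prod_{i=1}^mB_i^{-\frac{q_i}{2}}\prod_{i<j}(x_j-x_i)^{\frac{q_iq_j}{2}}, \tag{2.3}
$$

*where the implied constant depends only on $k$ and $l$.*

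## 3. Splitting the product formula

For a set of integers $X=\{y_1<\dots<y_r\}$, define

$$
\Delta(X)=\prod_{i<j}(y_j-y_i),\qquad \widetilde\Delta(X)=\prod_{i<j}(y_j-y_i)^{(-1)^{j-i}}.
$$

In particular $\Delta([r])=0!\,1!\cdots(r-1)!$. Let

$$
T=[N]\setminus(H\cup S)=\{t_1<\dots<t_{2n-2l}\}
$$

be the set of sites without a defect, and put

$$
\mathcal O=\{t_1,t_3,\dots\}\cup S,\qquad \mathcal E=\{t_2,t_4,\dots\}\cup S.
$$

The product formula [2, Theorem 1.1] states that

$$
\mathrm M(AR_{2n,N}(H,S))=\frac{2^{n^2+2n-l}}{\Delta([n])^2}\,\Delta(\mathcal O)\,\Delta(\mathcal E). \tag{3.1}
$$

This exact enumeration follows directly from two classical results. The factorization theorem [1] writes the left side as $2^{n-l}$ times the product of the matching counts of the two halves of the graph, which keep on $\ell$ only $\mathcal O$ and only $\mathcal E$, respectively. By the formula of Mills, Robbins and Rumsey [7, Theorem 2], a half that keeps the set $X$ has $2^{n(n+1)/2}\Delta(X)/\Delta([n])$ matchings.

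**Proposition 3.1.** *For all positions of the defects,*

$$
\omega_{2n}(H,S)^2=4^{-l}\,\frac{\Delta([N])}{\Delta([2n])}\;\prod_{i=1}^m(L_i!\,R_i!)^{-q_i}\;\prod_{i<j}(d_j-d_i)^{q_iq_j}\;\frac{\widetilde\Delta(T)}{\widetilde\Delta([2n])}. \tag{3.2}
$$

*Proof.* Define two functions on $[N]$. Let $q(d_i)=q_i$, with $q=0$ on $T$. Let $\sigma(t_i)=(-1)^{i-1}$, with $\sigma=0$ on $H\cup S$. The indicator functions of $\mathcal O$ and $\mathcal E$ satisfy

$$
\mathbf 1_{\mathcal O}+\mathbf 1_{\mathcal E}=1-q,\qquad \mathbf 1_{\mathcal O}-\mathbf 1_{\mathcal E}=\sigma.
$$

Hence a pair of sites $y<z$ contributes to $\Delta(\mathcal O)^2\Delta(\mathcal E)^2$ the factor $z-y$ raised to the power

$$
2\,\mathbf 1_{\mathcal O}(y)\mathbf 1_{\mathcal O}(z)+2\,\mathbf 1_{\mathcal E}(y)\mathbf 1_{\mathcal E}(z)
=1-\bigl(q(y)+q(z)\bigr)+q(y)q(z)+\sigma(y)\sigma(z).
$$

Multiply over all pairs, treating the four terms on the right separately. Since $\prod_{y\in[N]\setminus\{d_i\}}|y-d_i|=L_i!\,R_i!$, we get

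$$
\Delta(\mathcal O)^2\Delta(\mathcal E)^2=\Delta([N])\;\prod_i(L_i!\,R_i!)^{-q_i}\;\prod_{i<j}(d_j-d_i)^{q_iq_j}\;\widetilde\Delta(T).
$$

Insert this in the square of (3.1), and divide by the case $k=l=0$. $\square$

**Remark 2.** The factor $\widetilde\Delta(T)$ does not distinguish monomers from separations. So (3.2) explains Ciucu's exactness lemma [2, Lemma 4.1], by which exchanging a monomer with a separation changes the bulk correlation by exactly the Coulomb ratio. That lemma is the closest precedent for Proposition 3.1. Passing to the sum and difference of two particle densities is itself a standard device for two-component systems.

## 4. The alternating product

Let $h>0$, and let $I,J$ be finite intervals of integers with $I$ to the left of $J$. Define

$$
\Sigma_h(I,J)=\sum_{i\in I}\sum_{j\in J}(-1)^{j-i}\ln\left(1+\frac h{j-i}\right).
$$

**Lemma 4.1.** *If $\delta=\min J-\max I$, then $|\Sigma_h(I,J)|\le h/\delta$.*

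*Proof.* We use Leibniz's estimate: if $c_0\ge c_1\ge\dots\ge c_s\ge0$, then $c_0-c_1+\dots\pm c_s$ lies in $[0,c_0]$.

The function $f(r)=\ln(1+h/r)$ is positive, decreasing and convex for $r>0$. Put

$$
\psi(r)=\sum_{b=0}^{|J|-1}(-1)^bf(r+b).
$$

Leibniz's estimate gives $0\le\psi(r)\le f(r)$. Applied to the positive decreasing function $f(r)-f(r+1)$, it also gives $\psi(r)\ge\psi(r+1)$. It therefore applies to $\psi$ itself, and

$$
|\Sigma_h(I,J)|=\sum_{a=0}^{|I|-1}(-1)^a\psi(\delta+a)\le\psi(\delta)\le f(\delta)\le\frac h\delta.\qquad\square
$$

For adjacent intervals of sizes $u$ and $v$, the sum $\Sigma_1(I,J)$ equals

$$
F(u,v)=\sum_{a=1}^u\sum_{b=1}^v(-1)^{a+b-1}\ln\frac{a+b}{a+b-1}.
$$

Extending $I$ to the left adds a term $\Sigma_1(I',J)$ with $\delta=u+1$. Extending $J$ to the right adds a similar term with $\delta=v+1$. So Lemma 4.1 gives $|F(u',v')-F(u,v)|\le 1/u+1/v$ whenever $u'\ge u$ and $v'\ge v$. Thus $F(u,v)$ has a limit as $u,v\to\infty$. Denoting it by $\ln\gamma$, we have

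$$
|F(u,v)-\ln\gamma|\le\frac1u+\frac1v. \tag{4.1}
$$

**Proposition 4.2.** *If $g\ge1$, then*

$$
\left|\,\ln\frac{\widetilde\Delta(T)}{\widetilde\Delta([2n-2l])}-m\ln\gamma\,\right|\le\frac{m(m+1)}{g}.
$$

*Proof.* For $0\le p\le m$, let $I_p$ be the set of indices $i$ such that exactly $p$ defects lie to the left of $t_i$. The sets $I_0,\dots,I_m$ are consecutive intervals partitioning $[2n-2l]$, each of size at least $g$. Moreover $t_i=i+p$ for $i\in I_p$. For $i\in I_p$ and $j\in I_{p'}$ with $i<j$, this gives

$$
\frac{t_j-t_i}{j-i}=1+\frac{p'-p}{j-i}.
$$

Therefore

$$
\ln\frac{\widetilde\Delta(T)}{\widetilde\Delta([2n-2l])}=\sum_{0\le p<p'\le m}\Sigma_{p'-p}(I_p,I_{p'}). \tag{4.2}
$$

By (4.1), each of the $m$ terms with $p'=p+1$ is within $2/g$ of $\ln\gamma$. If $h=p'-p\ge2$, then $h-1$ intervals lie between $I_p$ and $I_{p'}$. Lemma 4.1 bounds the absolute value of such a term by $h/((h-1)g)\le2/g$. There are $m(m+1)/2$ terms in all. $\square$

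It remains to evaluate $\gamma$. We use Wallis's formula in the form

$$
W_s:=\frac{2\cdot4\cdots(2s)}{1\cdot3\cdots(2s-1)}=\sqrt{\pi s}\,\bigl(1+O(1/s)\bigr). \tag{4.3}
$$

**Lemma 4.3.** *We have $\gamma=2^{1/6}\sqrt{\pi e}\,A^{-6}=2\sqrt\pi\,\kappa^2$.*

*Proof.* In $F(2s,2s)$, group the four terms with $a\in\{2i-1,2i\}$ and $b\in\{2j-1,2j\}$. Their sum is $\ln\rho(i+j-1)$, where

$$
\rho(r)=\frac{(2r-1)(2r+1)^3}{(2r)^3(2r+2)}<1.
$$

These sums are all negative, so the resulting double series may be summed along its diagonals $i+j-1=r$. Hence $\gamma=\prod_{r\ge1}\rho(r)^r$.

In the product of the first $s$ factors, each integer $j\le2s$ has total exponent $(-1)^{j-1}(2j-1)$. Since $\prod_{i\le s}(2i)^{2i}=2^{s(s+1)}K(s)^2$, we obtain

$$
\prod_{r=1}^s\rho(r)^r=\frac{(2s+1)^{3s}}{(2s+2)^s}\cdot W_s\cdot\left(\frac{K(2s)}{2^{2s(s+1)}K(s)^4}\right)^2.
$$

As $s\to\infty$, the first factor is asymptotic to $e^{1/2}(2s)^{2s}$, and the second to $\sqrt{\pi s}$. By (2.1), the fraction in parentheses is asymptotic to $2^{1/12}A^{-3}(2s)^{-s}s^{-1/4}$. The product therefore tends to $2^{1/6}\sqrt{\pi e}\,A^{-6}$. $\square$

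**Remark 3.** By Cauchy's identity, $\widetilde\Delta(T)$ is the absolute value of $\det\bigl(1/(t_{2i-1}-t_{2j})\bigr)$. Without defects, this is, up to normalization, the determinant giving the diagonal spin correlation of the critical Ising model [5]. The constant $A$ arises there through the same kind of computation as in Lemma 4.3.

## 5. The asymptotics of the correlation

*Proof of Theorem 2.2.* Put $Q=k-l=\sum_i q_i$ and $w=N-1=L_i+R_i$. Write $\approx$ for equality up to a factor $1+O(1/g)$. Since $g\le2n$, this includes factors $1+O(1/n)$. We estimate the factors of (3.2) in order.

The quotient $\Delta([N])/\Delta([2n])$ equals $\prod_{j=0}^{Q-1}(w-j)!$ if $Q\ge0$, and $\prod_{j=1}^{-Q}1/(w+j)!$ if $Q<0$. For a fixed integer $j$ we have $(w+j)!\approx w!\,w^j$. So in both cases

$$
\frac{\Delta([N])}{\Delta([2n])}\approx(w!)^Q\,w^{-Q(Q-1)/2}. \tag{5.1}
$$

Since $L_i,R_i\ge g$, Stirling's formula gives $w!/(L_i!\,R_i!)\approx(2\pi w)^{-1/2}B_i^{-1}$. Hence

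$$
\prod_i(L_i!\,R_i!)^{-q_i}\approx(w!)^{-Q}(2\pi w)^{-Q/2}\prod_iB_i^{-q_i}. \tag{5.2}
$$

Next, $d_j-d_i=w(x_j-x_i)$ and $\sum_{i<j}q_iq_j=(Q^2-m)/2$, so

$$
\prod_{i<j}(d_j-d_i)^{q_iq_j}=w^{(Q^2-m)/2}\prod_{i<j}(x_j-x_i)^{q_iq_j}. \tag{5.3}
$$

Finally, adjoining $2s+1$ and then $2s+2$ to $[2s]$ multiplies $\widetilde\Delta$ by $W_s$ and then by $W_s/(2s+1)$. By (4.3), the product of these two factors is $\frac\pi2(1+O(1/s))$. Using this for $s=n-l,\dots,n-1$, together with Proposition 4.2, we get

$$
\frac{\widetilde\Delta(T)}{\widetilde\Delta([2n])}\approx\gamma^m\left(\frac2\pi\right)^l. \tag{5.4}
$$

Substitute (5.1)–(5.4) in (3.2). The powers of $w!$ cancel, and the exponent of $w$ is

$$
-\frac{Q(Q-1)}2-\frac Q2+\frac{Q^2-m}2=-\frac m2.
$$

The constants other than $\gamma^m$ combine to $4^{-l}(2\pi)^{-Q/2}(2/\pi)^l=(2\pi)^{-m/2}$. Thus

$$
\omega_{2n}(H,S)^2\approx\left(\frac{\gamma}{\sqrt{2\pi w}}\right)^m\prod_iB_i^{-q_i}\prod_{i<j}(x_j-x_i)^{q_iq_j}.
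$$

Since $w\approx2n$, Lemma 4.3 gives $\gamma/\sqrt{2\pi w}\approx\kappa^2/\sqrt n$. Taking square roots yields (2.3). $\square$

*Proof of Theorem 2.1.* Here $g$ has order $n$, so (2.3) applies, and $x_i-\alpha_i/2=o(n^{-1/2})$. We must check that each $x_i$ in (2.3) may be replaced by $\alpha_i/2$. This is clear for the factors with bounded exponents.

The remaining factors are $\exp(-q_i\varphi_i(x_i)/2)$, where

$$
\varphi_i(y)=L_i\ln y+R_i\ln(1-y).
$$

We have $\varphi_i'(x_i)=0$, and $\varphi_i''=O(n)$ between $x_i$ and $\alpha_i/2$. By Taylor's theorem,

$$
\varphi_i(\alpha_i/2)-\varphi_i(x_i)=O\bigl(n\,(x_i-\alpha_i/2)^2\bigr)=o(1).\qquad\square
$$

**Remark 4.** The tolerance $o(\sqrt n)$ is sharp. Suppose that $d_i=\alpha_in+(c_i+o(1))\sqrt n$. Then $\varphi_i''\sim-8n/(\alpha_i(2-\alpha_i))$ near $x_i$, and $(x_i-\alpha_i/2)^2=(c_i^2+o(1))/(4n)$. The same Taylor expansion shows that the right side of (2.2) must be multiplied by

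$$
\prod_{i=1}^m\exp\left(-\frac{q_ic_i^2}{2\alpha_i(2-\alpha_i)}\right).
$$

## 6. Defect clusters

A *cluster* is a nonempty finite set of defects on $\ell$, considered up to translation.

**Theorem 6.1.** *Place fixed clusters $C_1,\dots,C_c$ on $\ell$ in this order. Let the distances between consecutive clusters, and from the clusters to both ends of $\ell$, tend to infinity. Then*

$$
\omega_{2n}(H,S)\sim\prod_{s=1}^c\theta(C_s)\cdot\left(\frac{\kappa}{n^{1/4}}\right)^{k+l}\prod_{i=1}^mB_i^{-\frac{q_i}{2}}\prod_{i<j}(x_j-x_i)^{\frac{q_iq_j}{2}},
$$

*where the constant $\theta(C)>0$ depends only on the relative positions of the sites of $C$, and not on their charges. For a single defect, $\theta=1$.*

*Proof.* Identity (4.2) still holds, with empty intervals contributing zero. Now $c+1$ of the intervals $I_p$ grow, and the others have fixed sizes. Consider the term indexed by $p<p'$.

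If $d_{p+1},\dots,d_{p'}$ do not all belong to one cluster, a growing interval lies between $I_p$ and $I_{p'}$. The term then tends to zero by Lemma 4.1.

Otherwise, the number of indices between $I_p$ and $I_{p'}$ is fixed, and each of the two intervals either has fixed size or grows away from the other. The argument for (4.1) shows that the term converges, to a limit determined by the sites of that cluster.

Define $\theta(C)$ by writing the sum of the limits belonging to $C$ as $|C|\ln\gamma+2\ln\theta(C)$. Then (5.4) holds asymptotically, with the extra factor $\prod_s\theta(C_s)^2$. The rest of the proof of Theorem 2.2 needs only $L_i,R_i\to\infty$. $\square$

**Remark 5.** Suppose that $d_i/n\to\alpha\in(0,2)$. Moving this defect one step to the right multiplies its boundary factor $(L_i!\,R_i!)^{-q_i/2}$ by

$$
\left(\frac{R_i}{L_i+1}\right)^{q_i/2}\longrightarrow\left(\frac{2-\alpha}{\alpha}\right)^{q_i/2}.
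$$

This is the off-center factor in [3, Proposition 7.1], where the axis is scaled to $[-1,1]$.

## 7. Concluding remarks

Identity (3.2) gives each part of Ciucu's formula a separate source. The Coulomb product is present exactly, for every $n$. The interaction with the boundary is the Stirling approximation of one binomial coefficient per defect. All dependence on the parities of the spacings lies in $\widetilde\Delta(T)$, and Proposition 4.2 shows that it disappears in the limit.

We have kept the number of defects fixed. The long slits and bars of charge that are also studied in [3] involve a growing number of defects, and we have not treated them. Identity (3.2) remains valid for them, and it would be interesting to have a version of Proposition 4.2 that is uniform in that regime.

## References

1. M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, *J. Combin. Theory Ser. A* **77** (1997), 67–97.
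2. M. Ciucu, The interaction of collinear gaps of arbitrary charge in a two dimensional dimer system, *Comm. Math. Phys.* **330** (2014); arXiv:1202.1188. Numbering follows the arXiv version.
3. M. Ciucu, Macroscopically separated gaps in dimer coverings of Aztec rectangles, arXiv:1405.2799 (2014).
4. M. E. Fisher and J. Stephenson, Statistical mechanics of dimers on a plane lattice. II. Dimer correlations and monomers, *Phys. Rev.* **132** (1963), 1411–1431.
5. B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.
6. *NIST Handbook of Mathematical Functions* (F. W. J. Olver et al., eds.), Cambridge University Press, 2010.
7. W. H. Mills, D. P. Robbins and H. Rumsey, Alternating sign matrices and descending plane partitions, *J. Combin. Theory Ser. A* **34** (1983), 340–359.
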